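\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\tot}{{\textstyle\int}\M}
\newcommand{\totc}{{\textstyle\int^{\circ}}\M}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\Ne}{\mathrm{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
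\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ho}{Ho}
\setlist[enumerate]{leftmargin=*}

\title[Lax limits of model categories: a short proof]{A short proof of the comparison theorem for lax limits of model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz proved that the projective model category of sections of a diagram of simplicial combinatorial model categories presents the lax limit of the underlying $\infty$-categories, and similarly for homotopy limits and intermediate limits. We give a shorter proof, which inverts the comparison functor by rectifying a single tautological diagram. Lurie's theorem for constant diagrams, an input to the original proof, is not used and follows as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textbf{oplax limit} of a presheaf of $\infty$-categories can be computed as the $\infty$-category of sections of the associated Cartesian fibration \cite{GHN}. Asking the sections to be Cartesian along a collection $E$ of edges cuts out the \textbf{$E$-limit}, which is the homotopy limit when $E$ contains every edge \cite[Corollary 3.3.3.2]{HTT}. As in \cite{Har}, these descriptions will serve as definitions. For a presheaf that comes from model categories one can also form sections strictly, and the question is whether the two constructions agree.

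Let $\J$ be a small fibrant simplicial category, and let $\M$ be a \textbf{simplicial Quillen presheaf} on $\Ho(\J)$, that is, a pseudofunctor from $\Ho(\J)$ to simplicial model categories and simplicial Quillen adjunctions $\alpha_!\dashv\alpha^*$. The right and left derived functors give diagrams of $\infty$-categories $\M^{\mathrm R}_\infty$ on $\Ne(\J)^{\mathrm{op}}$ and $\M^{\mathrm L}_\infty$ on $\Ne(\J)$, where $\Ne$ is the coherent nerve. Both are encoded by one fibration, recalled in \S\ref{s:presheaves}. We write $\Gamma$ for its $\infty$-category of sections, which is thus the oplax limit of $\M^{\mathrm R}_\infty$ and the lax limit of $\M^{\mathrm L}_\infty$.

On the strict side there is the simplicial category $\Sec_\J(\M)$ of sections, with its projective model structure (\S\ref{s:sections}). We call an object \textbf{bifibrant} if it is fibrant and cofibrant, and write $\Sec^\circ_\J(\M)$ for the full simplicial subcategory of bifibrant sections. A fibrant section $s$ is \textbf{$E$-Cartesian} if, for every $e\colon j\to k$ in $E$, with class $\alpha$ in $\Ho(\J)$, the structure map $s(j)\to\alpha^*s(k)$ is a weak equivalence. The bifibrant $E$-Cartesian sections span a full simplicial subcategory $\Sec^\circ_{\J,E}(\M)$. Our purpose is to give a short proof of the following result.

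\begin{thm}[{Harpaz \cite[Theorem 1.1]{Har}}]\label{t:main}
Suppose that every $\M(j)$ is combinatorial, and let $E$ be any collection of maps in $\J$.
\begin{enumerate}
\item The projective model structure on $\Sec_\J(\M)$ presents the oplax limit of $\M^{\mathrm R}_\infty$, or equivalently the lax limit of $\M^{\mathrm L}_\infty$. More precisely, evaluation induces an equivalence $v\colon\Ne(\Sec^\circ_\J(\M))\to\Gamma$.
\item The functor $v$ restricts to an equivalence from $\Ne(\Sec^\circ_{\J,E}(\M))$ to the $E$-limit of $\M^{\mathrm R}_\infty$.
\item If every $\M(j)$ is left proper, the projective model structure has a left Bousfield localization whose fibrant objects are the $E$-Cartesian sections, and this localization presents the $E$-limit.
\end{enumerate}
\end{thm}

The proof is in \S\ref{s:proof}, and its idea is as follows. A map from a simplicial set $K$ to the source or target of $v$ is itself a strict section along a suitable simplicial category. Call two such maps \textbf{strictly equivalent} if these sections are weakly equivalent. A change of indexing category shows that $v$ induces a bijection on strict equivalence classes. It is easy to see that strictly equivalent maps are naturally equivalent; the converse is the hard direction. Our observation is that the converse is never needed. Size aside, surjectivity gives a functor $w$ with $vw$ strictly equivalent to the identity, and injectivity then gives the same for $wv$. To deal with size, we run this argument on two objects at a time.

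\begin{rem}
When $\M$ is constant, part (1) says that projective diagrams in a simplicial combinatorial model category present the $\infty$-category of functors. This theorem of Lurie \cite[Proposition 4.2.4.4]{HTT} is therefore reproved here.
\end{rem}

\subsection{Relation to other work}
The closest work is the original proof \cite{Har}, which follows Lurie's approach to the constant case. We keep its framework. Lemma~\ref{l:edges} and Propositions~\ref{p:model} and~\ref{p:change} are, respectively, Lemma 2.1, Proposition 3.2 and a special case of Proposition 3.7 of \cite{Har}, and the idea of rectifying along the functor \eqref{e:pi} is also taken from there. All are proved below. Invariance under change of indexing category goes back to Dwyer and Kan \cite{DK87}; see also \cite[Proposition A.3.3.8]{HTT}, and \cite{GM} for an argument by induction on cells.

The difference lies in how the theorem is deduced. Harpaz shows that $v$ is bijective on \emph{natural} equivalence classes of $K$-diagrams. This requires \cite[Proposition 4.2.4.4]{HTT} for the source of $v$, a further strictification of homotopies for the target, and a recognition lemma for equivalences of large $\infty$-categories \cite[Lemma 4.2]{Har}. Our argument needs none of these three steps, and no marked simplicial sets. Moreover, we only change the indexing category along functors that are bijective on objects, and we do so by a direct induction. This removes \cite[Lemma 3.6]{Har} and the reduction to local trivial cofibrations.

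For ordinary indexing categories there are results that do not require simplicial model categories. Bergner \cite{Ber} treats homotopy limits, Cisinski \cite[\S7.9]{Cis} treats constant diagrams, and Balzin \cite{Bal} treats arbitrary Quillen presheaves by an $\infty$-categorical Reedy induction. We do not recover that generality.

\section{The fibration of a Quillen presheaf}\label{s:presheaves}

From now on $\I=\Ho(\J)$, and $\M$ is a simplicial Quillen presheaf on $\I$ with combinatorial values. The Grothendieck construction $\tot$ is the simplicial category over $\I$ whose objects are the pairs $(i,A)$ with $A\in\M(i)$, and whose mapping spaces are
\[
\Map((i,A),(i',B))=\coprod_{\alpha\colon i\to i'}\Map(\alpha_!A,B)\cong\coprod_{\alpha\colon i\to i'}\Map(A,\alpha^*B).
\]
Let $\totc$ be the full subcategory of pairs with $A$ bifibrant. Its mapping spaces are Kan complexes, so $\fG=\Ne(\totc)$ is an $\infty$-category and $p\colon\fG\to\Ne(\I)$ is an inner fibration.

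\begin{lem}\label{l:edges}
An edge $(i,A)\to(i',B)$ of $\fG$ over $\alpha$ is $p$-Cartesian exactly when $A\to\alpha^*B$ is a weak equivalence, and $p$-coCartesian exactly when $\alpha_!A\to B$ is one. The map $p$ is a Cartesian and a coCartesian fibration.
\end{lem}

\begin{proof}
The mapping spaces of $\I$ are discrete. Hence the criterion of \cite[Proposition 2.4.1.10]{HTT} says that the edge is Cartesian if and only if
\[
\Map(\gamma_!Z,A)\lrar\Map(\gamma_!Z,\alpha^*B)
\]
is a weak equivalence for all $\gamma\colon h\to i$ and all bifibrant $Z\in\M(h)$. This holds if $A\to\alpha^*B$ is a weak equivalence, since $\gamma_!Z$ is cofibrant and $A$ and $\alpha^*B$ are fibrant. For the converse, take $\gamma=\mathrm{id}$ and apply the Yoneda lemma in $\Ho(\M(i))$. A cofibrant replacement of $\alpha^*B$ now provides a Cartesian lift of $\alpha$ ending at $B$. The coCartesian assertions are dual.
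\end{proof}

Thus the fibers of $p$ are the underlying $\infty$-categories of the $\M(i)$, and its transport functors are the derived functors of $\alpha^*$ and $\alpha_!$. As in \cite{Har}, the pullback of $p$ to $\Ne(\J)$ is our model for the fibration classified by $\M^{\mathrm R}_\infty$ and $\M^{\mathrm L}_\infty$. So
\[
\Gamma=\Fun_{/\Ne(\I)}(\Ne(\J),\fG)
\]
is the fiber of $\Fun(\Ne(\J),\fG)\to\Fun(\Ne(\J),\Ne(\I))$ over the canonical functor. The $E$-limit is the full subcategory $\Gamma_E\subseteq\Gamma$ of functors that carry $E$ to $p$-Cartesian edges.

\begin{rem}
This model agrees with the definition of $\M^{\mathrm R}_\infty$ by localizing the categories of fibrant objects; we include the reason, although it is not used below. Construct cofibrant replacements $QB\to B$ in all the $\M(i)$ by small object arguments of a common length, attaching a cell for each triple consisting of a map $\alpha\colon h\to i$, a generating cofibration $g$ of $\M(h)$, and a lifting problem for $\alpha_!g$. Morphisms of $\tot$ push such triples forward, so $Q$ is a functor on the ordinary category $\tot$. Restricted to fibrant objects, it gives a map of Cartesian fibrations to $\fG$, which preserves Cartesian edges by Lemma~\ref{l:edges}. On each fiber this map is the localization at the weak equivalences \cite[Proposition 4.8]{DK80}. Straightening gives the identification, and $\M^{\mathrm L}_\infty$ is obtained by passing to left adjoints.
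\end{rem}

\section{Strict sections}\label{s:sections}

Let $\C$ be a small simplicial category with a functor to $\I$. We write $\M(c)$ for the model category at the image of $c\in\C$, and $\C(c,d)_\alpha$ for the part of the mapping space $\C(c,d)$ lying over $\alpha$. A \textbf{section along $\C$} is a simplicial functor $\C\to\tot$ over $\I$. It amounts to objects $s(c)\in\M(c)$ and associative, unital structure maps $\C(c,d)_\alpha\otimes\alpha_!s(c)\to s(d)$.

The sections form a simplicial category $\Sec_\C=\Sec_\C(\M)$, namely the fiber over $\C\to\I$ of the simplicial category of functors $\C\to\tot$. Its colimits and tensors are computed levelwise, because the $\alpha_!$ preserve them. So are its limits and cotensors, because the $\alpha^*$ preserve them. Evaluation at $c$ has a simplicial left adjoint $F_c$, given by
\begin{equation}\label{e:free}
(F_cA)(d)=\coprod_{\alpha}\C(c,d)_\alpha\otimes\alpha_!A.
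\end{equation}

\begin{prop}\label{p:model}
The levelwise weak equivalences and fibrations define a simplicial combinatorial model structure on $\Sec_\C$, the \textbf{projective} one. Its cofibrations are generated by the maps $F_c(g)$ with $g$ a generating cofibration of $\M(c)$, and they are levelwise cofibrations.
\end{prop}

\begin{proof}
The evaluation functors preserve colimits and are jointly faithful and conservative. Applying the $F_c$ to presentable generators therefore gives a strong generating set of presentable objects, so $\Sec_\C$ is locally presentable \cite[Theorem 1.20]{AR}. By \eqref{e:free}, $F_c$ sends (trivial) cofibrations to levelwise (trivial) cofibrations, and these classes are closed under pushouts, transfinite composites and retracts. Kan's transfer theorem \cite[Theorem 11.3.2]{Hir} thus transports the model structure from $\prod_c\M(c)$. The simplicial axiom, in its cotensor form, holds levelwise.
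\end{proof}

\begin{prop}\label{p:change}
Let $\pi\colon\C\to\D$ be a functor of small simplicial categories over $\I$ that is bijective on objects and a weak equivalence on mapping spaces. Then restriction $\pi^*\colon\Sec_\D\to\Sec_\C$ is a right Quillen equivalence.
\end{prop}

\begin{proof}
Since $\pi^*$ preserves limits and colimits, it has a left adjoint $\pi_!$, and $\pi_!F_c\cong F_{\pi c}$ by adjunction. The functor $\pi^*$ preserves fibrations, and it preserves and reflects weak equivalences. So it suffices to show that the unit $\eta_s\colon s\to\pi^*\pi_!s$ is a weak equivalence for cofibrant $s$. Both its source and its target, as functors of $s$, preserve colimits and send cofibrations to levelwise cofibrations.

If $s=F_cA$ with $A$ cofibrant, then $\eta_s(d)$ is the coproduct of the maps
\[
\C(c,d)_\alpha\otimes\alpha_!A\lrar\D(\pi c,\pi d)_\alpha\otimes\alpha_!A.
\]
These are weak equivalences between cofibrant objects, so $\eta_s$ is a weak equivalence.

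A general cofibrant section is a retract of a cell complex, and we induct on the cells. Suppose that $s$ is cofibrant, that $\eta_s$ is a weak equivalence, and that $s'=s\amalg_{F_cA}F_cB$ for a cofibration $A\to B$. Replacing $A\to B$ by its pushout $s(c)\to s(c)\amalg_AB$ does not change $s'$, so we may assume that $A$ and $B$ are cofibrant. Then $\eta$ is a weak equivalence at $s$, $F_cA$ and $F_cB$, and hence at $s'$ by the cube lemma \cite[Lemma 5.2.6]{Hov}. At a limit stage, each component of $\eta$ is the colimit of a weak equivalence between continuous chains of cofibrations of cofibrant objects. It is a weak equivalence by \cite[Corollary 5.1.6]{Hov} and Ken Brown's lemma.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Put $\cS=\Ne(\Sec^\circ_\J)$. Bifibrant sections are levelwise bifibrant, so evaluation is a simplicial functor $\Sec^\circ_\J\times\J\to\totc$ over $\I$. Its nerve is adjoint to the comparison functor $v\colon\cS\to\Gamma$.

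\begin{thm}\label{t:lax}
The functor $v$ is an equivalence of $\infty$-categories.
\end{thm}

Let $\fC$ be the left adjoint of $\Ne$. For a small simplicial set $K$, consider the composite
\begin{equation}\label{e:pi}
\pi_K\colon\ \C_K:=\fC(K\times\Ne\J)\lrar\fC K\times\fC\Ne\J\lrar\fC K\times\J=:\D_K,
\end{equation}
regarded over $\I$ through the projection to $\J$. It is bijective on objects. It is also a weak equivalence on mapping spaces, since $\fC$ preserves binary products up to weak equivalence and the counit $\fC\Ne\J\to\J$ is a weak equivalence for fibrant $\J$ \cite[Corollary 2.2.5.6 and Theorem 2.2.0.1]{HTT}. By adjunction:
\begin{enumerate}[label=(\alph*)]
\item a map $K\to\cS$ is a section $a$ along $\D_K$ such that $a(k,-)$ is bifibrant in $\Sec_\J$ for every vertex $k$ of $K$;
\item a map $K\to\Gamma$ is a levelwise bifibrant section along $\C_K$.
\end{enumerate}
In these terms, composition with $v$ is $\pi_K^*$, and precomposition with $K'\to K$ is restriction along $\D_{K'}\to\D_K$ or $\C_{K'}\to\C_K$.

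\begin{define}
Two maps $f,g$ from $K$ to $\cS$ (respectively, to $\Gamma$) are \textbf{strictly equivalent}, written $f\sim g$, if they are isomorphic in $\Ho(\Sec_{\D_K})$ (respectively, in $\Ho(\Sec_{\C_K})$).
\end{define}

Restriction preserves weak equivalences, so $\sim$ is preserved by precomposition and by composition with $v$.

\begin{lem}\label{l:bijection}
Every projectively bifibrant section along $\D_K$ (respectively, $\C_K$) is a map from $K$ to $\cS$ (respectively, $\Gamma$). Moreover, $v$ induces a bijection
\[
\Hom(K,\cS)/{\sim}\ \lrar\ \Hom(K,\Gamma)/{\sim}.
\]
\end{lem}

\begin{proof}
For $\C_K$ the first assertion follows from Proposition~\ref{p:model}. For $\D_K$, the functor $a\mapsto a(k,-)$ preserves colimits and fibrant objects. By \eqref{e:free} it sends a generating cofibration $F_{(l,j)}(g)$ to the cofibration $\fC K(l,k)\otimes F_j(g)$, so it preserves cofibrant objects too.

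Every section has a bifibrant replacement. The two quotients are therefore the collections of isomorphism classes in $\Ho(\Sec_{\D_K})$ and $\Ho(\Sec_{\C_K})$. By Proposition~\ref{p:change}, $\pi_K^*$ induces an equivalence between these categories.
\end{proof}

\begin{lem}\label{l:natural}
Strictly equivalent maps are naturally equivalent.
\end{lem}

\begin{proof}
Let $f\sim g$. Both are fibrant sections, so there are weak equivalences $f\leftarrow h\to g$ with $h$ bifibrant, and $h$ is a map out of $K$ by Lemma~\ref{l:bijection}. We may therefore assume that there is a single weak equivalence $f\to g$. This is a simplicial functor
\[
[1]\times\fC K\lrar\Sec^\circ_\J\qquad\text{or}\qquad[1]\times\fC(K\times\Ne\J)\lrar\totc,
\]
the latter over $\I$. Applying $\Ne$ and precomposing with the unit of $\fC\dashv\Ne$ gives a natural transformation from $f$ to $g$, in the form of a map
\[
\Delta^1\times K\lrar\cS\qquad\text{or}\qquad\Delta^1\times K\times\Ne\J\lrar\fG.
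\]
Its components are weak equivalences between bifibrant objects. They are thus simplicial homotopy equivalences, and so are invertible in $\cS$ or $\fG$. A natural transformation with invertible components is invertible \cite[\S3.5]{Cis}. In the second case the inverse again lies over an identity, as $\I$ is an ordinary category, so we obtain an equivalence in $\Fun(K,\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lax}]
The two lemmas with $K=\Delta^0$ show that $v$ is essentially surjective. It remains to prove that it is fully faithful.

Fix $s,t\in\cS$. Let $\iota\colon\cS_0\hookrightarrow\cS$ and $\kappa\colon\Gamma_0\hookrightarrow\Gamma$ be the full subcategories on $\{s,t\}$ and $\{vs,vt\}$, and let $v_0\colon\cS_0\to\Gamma_0$ be the restriction of $v$. Both $\cS_0$ and $\Gamma_0$ are small simplicial sets: the first is the nerve of a small simplicial category, and the simplices of the second take values in the nerve of the small full subcategory of $\totc$ on the objects $s(j)$ and $t(j)$.

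By surjectivity in Lemma~\ref{l:bijection} for $K=\Gamma_0$, there is a functor $w\colon\Gamma_0\to\cS$ with $vw\sim\kappa$. Then
\[
vwv_0\sim\kappa v_0=v\iota,
\]
so injectivity for $K=\cS_0$ gives $wv_0\sim\iota$. By Lemma~\ref{l:natural}, $wv_0$ and $vw$ are naturally equivalent to the inclusions $\iota$ and $\kappa$, and so are fully faithful. Hence in the sequence
\[
\Map_\cS(s,t)\xrightarrow{v}\Map_\Gamma(vs,vt)\xrightarrow{w}\Map_\cS(wvs,wvt)\xrightarrow{v}\Map_\Gamma(vwvs,vwvt)
\]
both composites of two consecutive maps are homotopy equivalences. The middle map then has a left and a right homotopy inverse. It is therefore a homotopy equivalence, and so is the first map.
\end{proof}

This proves part (1) of Theorem~\ref{t:main}. The other two parts follow.

\begin{cor}\label{c:E}
The functor $v$ restricts to an equivalence $\Ne(\Sec^\circ_{\J,E}(\M))\to\Gamma_E$. If every $\M(j)$ is left proper, then $\Sec_\J$ has a simplicial left Bousfield localization whose fibrant objects are the $E$-Cartesian sections, and this localization presents $\Gamma_E$.
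\end{cor}

\begin{proof}
The full subcategory $\Gamma_E\subseteq\Gamma$ is closed under equivalences, and by Lemma~\ref{l:edges} its preimage under $v$ is $\Ne(\Sec^\circ_{\J,E}(\M))$. The first assertion thus follows from Theorem~\ref{t:lax}.

Suppose that the $\M(j)$ are left proper. Then so is $\Sec_\J$, since pushouts are levelwise and cofibrations are levelwise cofibrations. Let $G_j$ consist of cofibrant replacements of the domains and codomains of the generating cofibrations of $\M(j)$. By left properness, the functors $\Map(A,-)$ with $A\in G_j$ jointly detect weak equivalences between fibrant objects \cite[Proposition 3.2]{Hov01}. For $e\colon j\to k$ in $E$ over $\alpha$ and $A\in G_j$, the vertex $e$ determines by \eqref{e:free} a map of cofibrant sections
\[
F_k(\alpha_!A)\lrar F_jA.
\]
Mapping it into a fibrant section $s$ gives $\Map(A,s(j))\to\Map(A,\alpha^*s(k))$. So $s$ is local with respect to this set of maps if and only if it is $E$-Cartesian. A left proper simplicial combinatorial model category can be localized at any set of maps; the result is simplicial, has the same cofibrations, and has the fibrant local objects as its fibrant objects \cite[Proposition A.3.7.3]{HTT}. Here its bifibrant objects span exactly $\Sec^\circ_{\J,E}(\M)$, so it presents $\Gamma_E$.
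\end{proof}

\end{document}
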